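\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\varphitilde}{\tilde{\varphi}}
\newcommand{\specm}{\mathcal{S}_{\mathrm{mean}}}
\newcommand{\Cal}{\mathrm{CAL}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{thm}{\sc Theorem}
\newtheorem{lem}[thm]{\sc Lemma}
\newtheorem{cor}{\sc Corollary}
\theoremstyle{definition}
\newtheorem{ex}{\sc Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title[The mean action spectrum in higher dimensions]{The mean action spectrum in higher dimensions, and the failure of Hutchings' inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

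\begin{abstract}
On the two-dimensional disc, theorems of Hutchings and of Bramham--Pirnapasov place the Calabi invariant between the infimum and the supremum of the mean actions of periodic points. We show that this fails on the closed ball of every dimension $2n\geq4$: a symplectomorphism can have a single periodic point, with action arbitrarily far from the Calabi invariant. In high dimensions we also construct a smooth, compactly supported Hamiltonian whose periodic points all have non-positive action, although the mean action is arbitrarily large on a set of positive volume. In the positive direction, we extend the theorem of Bramham--Pirnapasov on the boundary action to all dimensions, for isotopies that preserve each Hopf circle.
\end{abstract}

\maketitle

\section{Introduction}

Let $B=\{z\in\C^n\mid\pi|z|^2\leq1\}$. A symplectic isotopy $\varphitilde=\{\varphi_t\}_{t\in[0,1]}$ of $B$, starting at the identity and ending at $\varphi$, has an action function $\sigma:B\to\R$. The average of $\sigma$ over $B$ is the Calabi invariant $\Cal(\varphitilde)$. Its average along an orbit of $\varphi$ is the mean action $\overline\sigma$, and the mean actions of the interior periodic points form the set $\specm(\varphitilde)$. Section~\ref{S:action} contains the definitions. Everything in this paper is $C^\infty$.

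\begin{thm}[\cite{Hu,Pi,BP}]\label{T:disc}
If $n=1$, then every symplectic isotopy of $B$ satisfies
\begin{equation}\label{E:H}
\inf\specm(\varphitilde)\ \leq\ \Cal(\varphitilde)\ \leq\ \sup\specm(\varphitilde).
\end{equation}
\end{thm}

Hutchings \cite{Hu} proved the first inequality with embedded contact homology, assuming that $\varphi$ is a rotation near the boundary and that $\Cal(\varphitilde)$ is smaller than the action there. Pirnapasov \cite{Pi} removed the first assumption and Bramham--Pirnapasov \cite{BP} the second. For pseudo-rotations, that is, maps with a single periodic point, \eqref{E:H} says that the Calabi invariant is the action of that point; see also \cite{LC}. Such results are confined to surfaces, and \cite[Remark 1]{BP} singles out higher dimensions as a harder problem.

We give two negative answers. The first is that Theorem~\ref{T:disc} is false for every $n\geq2$.

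\begin{thm}\label{T:A}
Let $n\geq2$ and $c,a\in\R$. There is a symplectic isotopy of $B$, generated by an autonomous Hamiltonian, such that the origin is the only periodic point of $\varphi$ in the closed ball, the round probability measure $\nu$ on $\partial B$ is invariant, and
\[
\Cal(\varphitilde)=\sigma(0)+c,\qquad \int_{\partial B}\sigma\,d\nu=\sigma(0)+a.
\]
\end{thm}

Taking $c<0$ and $a>c$ shows that it does not help to assume that the Calabi invariant is below the average boundary action. Along the boundary the example is a linear rotation except near two Hopf circles, but the construction does use its freedom there.

The second answer does not use the boundary. Inequality \eqref{E:H} compares periodic orbits with volume-typical orbits on average. Whether periodic points control the mean action of other points is a question that goes back, in low dimensions, to \cite{BHS}; see \cite{BLP,ACPS} for results on the disc. In high dimensions they do not, even if we disregard sets of measure zero.

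\begin{thm}\label{T:B}
Let $n\geq21$ and $L>0$. There is an autonomous Hamiltonian with compact support in the interior of $B$ whose isotopy satisfies
\[
\specm(\varphitilde)\subset[-1,0],\qquad\text{while}\qquad \overline\sigma>L\ \text{ on a set of positive volume.}
\]
\end{thm}

We have not tried to optimize the dimension. Theorem~\ref{T:B} is our main construction, and it comes from the following flow.

\begin{thm}\label{T:flow}
There are a ten-dimensional exact symplectic manifold $(X,d\lambda)$ with symplectically trivial tangent bundle, a closed $1$-form $\eta$ on $X$, and a function $K\in C_c^\infty(X)$ such that:
\begin{enumerate}[i)]
\item the integral of $\eta$ over every closed trajectory of $X_K$ is zero;
\item the time average of $\eta(X_K)$ is positive on a set of positive volume.
\end{enumerate}
\end{thm}

The flow simulates a version of the Euclidean algorithm that halts when it takes too long. Each trajectory walks around a tree of computations. A closed trajectory must cover a finite tree, and by a symmetry it then collects no $\eta$. A set of positive measure of inputs never halts, and the corresponding trajectories collect $\eta$ at a positive rate.

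\subsection{Overview of what survives in higher dimensions}

The step that \cite{BP} adds to \cite{Hu} is that the boundary action lies in the closure of $\specm(\varphitilde)$. It is proved there by extending Viterbo's spectral invariants to Hamiltonians that vanish on the boundary. This step works in every dimension. A Hamiltonian vanishes on $\partial B$, up to normalization, exactly when its isotopy maps each Hopf circle $\gamma\subset\partial B$ to itself. In that case $\gamma$ has a rotation number $\rho(\gamma)\in\R$, which is also the mean action on $\gamma$.

\begin{thm}\label{T:C}
Let $n\geq1$ and let $\varphitilde$ preserve each Hopf circle. If $j\in\Z$ and $|\rho(\gamma)-j|<1$ for one Hopf circle $\gamma$, then $\varphi$ has an interior fixed point $z$ with $|\sigma(z)-j|<1$.
\end{thm}

Applied to the $k$-th iterate, this gives an interior periodic point with mean action within $2/k$ of $\rho(\gamma)$. Since $\rho$ is continuous, we obtain a Poincar\'e--Birkhoff theorem for the ball.

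\begin{cor}\label{C:PB}
If $\varphitilde$ preserves each Hopf circle, then the closure of $\specm(\varphitilde)$ contains $[\min\rho,\max\rho]$. In particular, \eqref{E:H} holds when $\Cal(\varphitilde)$ lies in this interval, and $\varphi$ has infinitely many interior periodic points when $\rho$ is not constant.
\end{cor}

\begin{ex}
If $n\geq2$ and the Hopf circles are permuted, there may be no interior fixed point at all. The map $\Pi(z)=[1-\pi|z|^2:z]$ sends the interior of $B$ diffeomorphically onto the complement of a hyperplane in $\C P^n$, and is the Hopf map on $\partial B$. Take a Morse function on $\C P^n$ and move its critical points onto the hyperplane by a diffeomorphism. Call the result $F$. Then $\varepsilon F\circ\Pi$ generates an isotopy of $B$ and has no interior critical point. For small $\varepsilon>0$ it has no non-constant trajectory of period at most one \cite{Yo}.
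\end{ex}

One case is left open here: we do not decide whether \eqref{E:H} holds for all \emph{compactly supported} isotopies when $n\geq2$. Theorem~\ref{T:B} shows that its pointwise version is false in high dimensions. Our last result shows what a proof of the averaged version would entail. Following Irie \cite{Ir}, a contact form $\lambda$ has the \emph{strong closing property} if for each $f\geq0$, $f\not\equiv0$, there is $\tau\in[0,1]$ such that $(1+\tau f)\lambda$ has a closed Reeb orbit meeting $\supp f$.

\begin{thm}\label{T:D}
Suppose that \eqref{E:H} holds for all compactly supported isotopies of the $2n$-dimensional ball. Then:
\begin{enumerate}[i)]
\item every star-shaped hypersurface in $\C^n$ has the strong closing property;
\item if $n\geq4d+1$, the Weinstein conjecture holds for every closed contact manifold of dimension $2d-1$ whose contact structure is stably trivial as a symplectic bundle.
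\end{enumerate}
\end{thm}

To our knowledge both conclusions are open for contact manifolds of dimension at least five; see \cite[\S1.6]{Hu2} for the first.

\begin{rem}
Two kinds of earlier examples are close to Theorems~\ref{T:B} and~\ref{T:flow}. Zehnder's torus \cite{Ze} has an open set of trajectories that closed ones do not approximate; see \cite{Po,CST} for this point of view. It depends on a symplectic form with irrational periods, which a ball cannot contain. Plugs and traps \cite{Gi,GRZ} do exist in exact manifolds, but their aperiodic recurrent sets have zero volume in the ambient symplectic manifold.
\end{rem}

\begin{rem}
Several ingredients are borrowed. Making a computation reversible by walking around its configuration tree is due to Lange--McKenzie--Tapp \cite{LMT}. Our switches are symplectic branched covers as in \cite{Go}, and play the role of the saddles in a suspension of an interval exchange. The chart behind Theorem~\ref{T:A} is suggested by the almost toric fibration of $\C^2$ in \cite{Au}. The cut-off in Section~\ref{S:ext} follows \cite{BP}, and packing by small copies of a model, used in Section~\ref{S:D}, is in the spirit of \cite{ABHS}. The Poincar\'e--Birkhoff theorem of \cite{MvK} requires infinite-dimensional symplectic homology, so it does not cover the ball.
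\end{rem}

\subsection{Proof of Theorem \ref{T:B}}
We deduce Theorem~\ref{T:B} from Theorem~\ref{T:flow} and the facts collected in Section~\ref{S:pre}.

\begin{proof}[Proof of Theorem \ref{T:B}]
Choose $c>0$ and a set $U\subset X$ of positive volume on which the time average of $\eta(X_K)$ is at least $c$. Fix a relatively compact neighbourhood $X_0$ of $\supp K$, and a function $\chi:[0,\infty)\to[0,1]$ that equals $1$ near $0$ and is supported in $[0,1)$.

For $N>0$, the form $\lambda+N\eta$ is another primitive of $d\lambda$. Lemma~\ref{L:emb} embeds $X_0\times\{w\in\C^{n-5}\mid\pi|w|^2<\delta\}$ in $\C^n$, for some $\delta=\delta(N)$, so that the standard primitive pulls back to $\lambda+N\eta+\lambda_0$ plus an exact form. Put $\varrho=\pi|w|^2/\delta$ and $H=K\chi(\varrho)$, extended by zero to $\C^n$. The functions $K$ and $\varrho$ are conserved, and the $X$-component of a trajectory follows $\chi(\varrho)X_K$. Up to the derivative of a bounded function along the flow, the action density of $H$ is
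\[
\Big(K\big(\chi-\varrho\chi'\big)+\chi\,\lambda(X_K)\Big)\ +\ N\chi\,\eta(X_K).
\]
The first bracket is bounded by a constant $C$ that depends on neither $N$ nor $\delta$. On a closed trajectory either $\chi=0$, or the $X$-component is a closed trajectory of $X_K$. In both cases the last term has average zero. Thus closed trajectories have mean action in $[-C,C]$. On $U\times\{\chi=1\}$ the mean action is at least $Nc-C$.

Divide $H$ by $3C$, take $N$ large, and rescale space so that $\supp H\subset\{r<1/4\}$, where $r=\pi|z|^2$. Closed trajectories now have mean action in $[-1/3,1/3]$, and a set of positive volume in $\supp H$ has mean action above $L+1$. Finally, let $\psi(r)$ equal $1$ for $r\leq1/4$, vanish near $r=1$, and satisfy $-2\leq\psi'\leq0$. Its action density $\psi-r\psi'$ lies in $[0,3]$. So $H-\psi/3$ has the required properties.
\end{proof}

We prove Theorem~\ref{T:flow} in Section~\ref{S:flow}, and Theorems~\ref{T:A}, \ref{T:C} and~\ref{T:D} in Sections~\ref{S:A}, \ref{S:ext} and~\ref{S:D}. These four sections are independent of each other.

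\section{Preliminaries}\label{S:pre}

\subsection{The action and the Calabi invariant on the ball}\label{S:action}
Write $z_i=\sqrt{p_i/\pi}\,e^{2\pi i\theta_i}$ and $r=\sum p_i$. The standard primitive is $\lambda_0=\sum p_i\,d\theta_i$, and $\omega_0=d\lambda_0$. As in \cite{BP}, Hamiltonian vector fields are defined by $i_{X_H}\omega=dH$. Thus $1-r$ generates the Hopf flow, of period one.

A Hamiltonian $H:[0,1]\times B\to\R$ generates an isotopy of $B$ if and only if each $H_t|_{\partial B}$ is constant along the Hopf circles. We normalize $H_t$ to have mean zero on $\partial B$. Another normalization would shift all actions by the same constant. The \emph{action density} of $H$ is $H+\lambda_0(X_H)$, and the action function is
\[
\sigma(z)=\int_0^1\big(H_t+\lambda_0(X_{H_t})\big)(\varphi_t(z))\,dt .
\]
It satisfies $d\sigma=\varphi^*\lambda_0-\lambda_0$. We set
\[
\overline\sigma(z)=\lim_{k\to\infty}\frac1k\sum_{j=0}^{k-1}\sigma(\varphi^j(z)),\qquad
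\Cal(\varphitilde)=\frac1{\Vol(B)}\int_B\sigma=\frac1{\Vol(B)}\int_B\overline\sigma .
\]
The limit exists almost everywhere and at periodic points. It is unchanged if we add an exact form to $\lambda_0$.

Suppose that $H$ is autonomous. Then $\overline\sigma$ is the time average of the action density, and periodic points lie on closed trajectories, among which we count the constant ones. Replacing $H(z)$ by $H((z-z_0)/R)$ reparametrizes time linearly and does not change these averages. The density equals $H-r\partial_rH$, so for compactly supported $H$ integration by parts gives
\begin{equation}\label{E:cal}
\Cal(\varphitilde)=\frac{n+1}{\Vol(B)}\int_BH .
\end{equation}

\subsection{The classical spectral invariants}
We use the following properties of Viterbo's invariants $c_\pm$.

\begin{thm}[\cite{Vi}, see also \cite{FS}]\label{T:Vit}
For $H,G\in C_c^\infty([0,1]\times\C^n)$:
\begin{enumerate}
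\item $c_-(H)\leq0\leq c_+(H)$, and both numbers are actions of fixed points of the time-one map of $H$.
\item $c_-(H)=-c_+(\overline H)$, where $\overline H_t=-H_{1-t}$.
\item $c_+(H)\leq c_+(G)+\int_0^1\max(H_t-G_t)\,dt$.
\item If the time-one map of $H$ displaces a ball of radius $R$, then $c_+(H)-c_-(H)\geq\pi R^2$.
\item If $H$ is supported in the cylinder $\{p_1<c\}$, then $c_+(H)\leq c$.
\end{enumerate}
\end{thm}

\subsection{Exact embeddings}

\begin{lem}\label{L:emb}
Let $(X,d\lambda)$ be an exact symplectic manifold of dimension $2d$ with stably trivial symplectic tangent bundle. Let $X_0\subset X$ be open and relatively compact, and let $n\geq4d+1$. Then for some $\delta>0$ there is an embedding
\[
\Psi:X_0\times\{w\in\C^{n-d}\mid\pi|w|^2<\delta\}\to\C^n
\]
for which $\Psi^*\lambda_0-(\lambda+\lambda_0)$ is exact.
\end{lem}

\begin{proof}
Choose an embedding $g:X\to\R^n$. The forms $dg_i$ span $T^*X$, so $\lambda=\sum f_i\,dg_i$ for some $f:X\to\R^n$. The embedding $(f,g):X\to\R^{2n}$ pulls back $\sum x_i\,dy_i$ to $\lambda$, and $\sum x_i\,dy_i-\lambda_0$ is exact. The symplectic normal bundle is stably trivial and has complex rank $n-d\geq d$, so it is trivial. The symplectic neighbourhood theorem provides $\Psi$. The closed form $\Psi^*\lambda_0-(\lambda+\lambda_0)$ is exact because its restriction to $X_0\times\{0\}$ is.
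\end{proof}

\section{A flow that runs the Euclidean algorithm}\label{S:flow}

In this section we prove Theorem~\ref{T:flow}. We describe a program, turn it into a bijection $T$, and then realize $T$ by a Hamiltonian flow.

\subsection{The program}
The program has five states and a register $v=(y,x)\in\R\times\R^3$, where $x=(p,q,b)$. It has eight rules:
\[
\begin{array}{c|c|l|l|c}
\text{rule}&\text{in state}&\text{if}&\text{apply}&\text{go to state}\\ \hline
1&1&y>-p&\text{identity}&2\\
2&2&y<q&b\mapsto b+p+q&3\\
3&3&y<0&\text{identity}&4\\
4&3&y>0&\text{identity}&5\\
5&4&y<q-2p&q\mapsto q-p&1\\
6&4&y>q-2p&y\mapsto y+q&1\\
7&5&y>2q-p&p\mapsto p-q&1\\
8&5&y<2q-p&y\mapsto y-p&1
\end{array}
\]
The operation $g_e$ of rule $e$ belongs to the group
\[
G=\big\{(y,x)\mapsto(y+k\cdot x,Ax)\ \big|\ k\in\Z^3,\ A\in GL_3(\Z)\big\}.
\]

We confine each rule to a bounded region. The test of rule $e$ has the form $y>\ell(x)$ or $y<\ell(x)$. Fix $\beta\in C_c^\infty(\R^3)$ with $\beta\geq0$ and $\beta=4$ on $[-1,1]^3$. Choose $f:\R^3\to\R$ equal to $\ell$ on $\supp\beta$ and to $|x|^{2e}$ for large $|x|$. Let $(f_e^-,f_e^+)$ be $(f,f+\beta)$ for a test of the first form, and $(f-\beta,f)$ for one of the second. Put
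\[
R_e=\{f_e^-(x)<y<f_e^+(x)\},\qquad N_e=\{f_e^-(x)\leq y\leq f_e^+(x)\}.
\]
The set $R_e$ is bounded, all its points pass the test, and it contains every point of $(-1,1)^4$ that passes the test. From now on rule $e$ applies only if $v\in R_e$. At most one rule applies at any moment. If none does, the program \emph{halts}.

\begin{lem}\label{L:prog}
No run of the program is periodic. The set of $v$ for which the run starting at $v$ in state $1$ never halts has positive measure.
\end{lem}

\begin{proof}
Call the part of a run between consecutive visits to state $1$ a \emph{round}. Every round begins with rules 1 and 2, whose tests give $-p<y<q$ and hence $p+q>0$. So $b$ increases strictly in every round, and no run is periodic.

For the second claim, first ignore the confinement to $R_e$. Start with
\[
p,q>0,\qquad -p<y<q,\qquad p/q\notin\mathbb Q,\qquad y\notin\Z p+\Z q .
\]
These conditions persist and rule out ties in the tests. Indeed, rule 5 applies only if $-p<y<\min(0,q-2p)$, which forces $q>p$, and rule 7 is symmetric to it under $(y,p,q)\mapsto(-y,q,p)$. Rules 6 and 8 map $(-p,0)$ and $(0,q)$, respectively, into $(-p,q)$.

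We claim that rule 5 or rule 7 is applied within
\begin{equation}\label{E:rounds}
C\,\frac{p+q}{\min(p,q,|p-q|)}
\end{equation}
rounds, for an absolute constant $C$. By symmetry assume $q>p$. While $y>0$, rule 8 applies, so $y<0$ after at most $q/p+1$ rounds. If now $y<q-2p$, rule 5 applies. Otherwise the next two rounds replace $y$ by $y+q-p$. This can leave $y$ negative at most $p/(q-p)$ times in a row. If $y+q-p$ is positive, one more round produces $y+q-2p<q-2p<0$, and then rule 5 applies. This proves the claim.

Hence $(p,q)$ runs through the subtractive Euclidean algorithm. Let $r_0>r_1>\cdots$ be the remainders, with $\{r_0,r_1\}$ the initial pair and $r_{j-1}=n_jr_j+r_{j+1}$. Each of the $n_j$ pairs $\{r_{j-1}-ir_j,\,r_j\}$, $0\leq i<n_j$, satisfies $p+q\leq2r_{j-1}$ and $\min(p,q,|p-q|)\geq r_{j+1}$. By \eqref{E:rounds}, the total increase of $b$ is at most
\[
4C\sum_{j\geq1}n_j\frac{r_{j-1}^2}{r_{j+1}}\ \leq\ 4C\sum_{j\geq1}r_{j-1}\,n_j(n_j+1)(n_{j+1}+1).
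\]
We have $r_{j+2}\leq r_j/2$. For almost every ratio $p/q$ we also have $n_j=O(j^2)$ \cite{Kh}. So the bound is $r_0$ times an almost everywhere finite function of $p/q$. Restrict to a set of ratios of positive measure on which this function is bounded, to small $r_0$, and to $b\in(-1,0)$. Then the run stays in $(-1,1)^4$. The confinement has no effect there, and the run never halts.
\end{proof}

\subsection{Walking around the computation trees}
Let $\Gamma$ be the graph with vertices $(m,\epsilon,v)$, where $m$ is a state, $\epsilon\in\{+,-\}$ and $v\in\R^4$, and with the following edges.
\begin{itemize}
\item If rule $e$ leads from $m$ to $m'$ and $v\in R_e$, join $(m,\epsilon,v)$ to $(m',\epsilon,g_ev)$.
\item If the program halts at $(m,v)$, join $(m,+,v)$ to $(m,-,v)$.
\end{itemize}
The program is deterministic and has no periodic run. So edges of the first kind form a forest, and each of its trees contains at most one halting vertex. A finite tree contains exactly one. Hence $\Gamma$ is also a forest, and its components are of two types. Those with a halting vertex are invariant under the change of sign $\epsilon\mapsto-\epsilon$. The others are infinite and have constant sign.

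Divide the edges into classes: one for each pair $(e,\epsilon)$, and one for the halting edges of each state $m$. Edges in the same class are disjoint, since every rule changes the state. So each class defines an involution of the vertex set, which exchanges the two ends of each edge in the class. List these involutions as $\iota_1,\dots,\iota_M$, and put $T=\iota_M\circ\cdots\circ\iota_1$.

\begin{lem}\label{L:tree}
Every finite orbit of $T$ is a whole component of $\Gamma$. It therefore has equally many vertices of each sign.
\end{lem}

\begin{proof}
A finite orbit of $T$ gives a finite orbit $O$ of the bijection $(\xi,k)\mapsto(\iota_k\xi,k+1)$, where $\xi$ is a vertex and $k\in\Z/M$. We claim that $(\xi,k)\in O$ implies $(\xi,k+1)\in O$. This is clear if $\iota_k\xi=\xi$. Otherwise $O$ crosses the edge from $\xi$ to $\iota_k\xi$. A closed walk in a tree must cross this edge in the opposite direction as well. Only $\iota_k$ can do that, and it arrives at $(\xi,k+1)$.

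So if $O$ visits $\xi$, then it contains $(\xi,k)$ for all $k$, and it visits every neighbour of $\xi$. The orbit is therefore a component. Being finite, this component is invariant under the change of sign.
\end{proof}

\subsection{The manifold}
Let $P=\T^4\times\R^4$, with $\T^4=\R^4/\Z^4$ and coordinates $(\theta,s)$, where $s=(s_0,x)$. A \emph{pipe} is a copy of $\R/\Z\times\R\times P$, with coordinates $(t,E,\theta,s)$ and the symplectic form
\[
d\big(s\cdot d\theta-E\,dt\big).
\]
The \emph{register} of a point is $v=(y,x)$ with $y=s_0-E$. For $g\in G$, the map
\[
\hat g(t,E,\theta,s)=\big(t,E,(g^{T})^{-1}\theta,gs\big)
\]
preserves $s\cdot d\theta-E\,dt$ and acts on registers by $g$. If $K$ is a function of $(E,s)$, then its flow preserves $E$ and $s$ and has $\dot t=\partial_EK$. We take one pipe for each pair $(m,\epsilon)$.

A \emph{switch} is specified by two distinct pipes $i,j$, an element $g\in G$, a region $\Omega=\{\pm(y-f(x))>0\}$ with $f$ smooth, and a time $t_0$. Its purpose is to exchange $(i,v)$ and $(j,gv)$ at time $t_0$ when $v\in\Omega$. We build it as follows.

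Use $\hat g$ to identify the slab $\{|t-t_0|<\delta\}$ of pipe $i$ with that of pipe $j$. On this slab put $F(s)=s_0-f(x)$ and
\[
w=\pm\big(F(s)-E\big)+\sqrt{-1}\,(t-t_0),\qquad \theta'=\theta-(t-t_0)\nabla F(s).
\]
Then $\Omega=\{\re w>0\}$, and the symplectic form is $dt\wedge d(E-F)+ds\wedge d\theta'$. So the slab is the symplectic product of the strip $\{|\im w|<\delta\}$ with $P$.

Let $\Sigma=\{u\in\C\mid|\im u^2|<\delta\}$ be the double cover of the strip given by $w=u^2$. The pulled-back area form vanishes only at $u=0$. Change it inside $\{|u^2|<\delta/2\}$ to a nowhere vanishing form. Remove $\{|t-t_0|\leq\delta/2\}$ from both pipes, and glue in $\Sigma\times P$ along the four collars $\{\delta/2<|\im u^2|<\delta\}\times P$. The two collars with $\im u>0$ are glued to pipe $i$, and the other two to pipe $j$.

A branch of the hyperbola $\re u^2=c$ stays in one half-plane if $c<0$, and crosses the real axis if $c>0$. Thus moving in the direction of $t$, with $E$ and $s$ fixed, has the desired effect on all registers off $\partial\Omega$.

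Each involution $\iota_k$ is a composition of switches, for registers off the boundaries of their regions:
\begin{itemize}
\item For the class $(e,\epsilon)$, with $e$ leading from $m$ to $m'$, use two switches between the pipes $(m,\epsilon)$ and $(m',\epsilon)$. Both have $g=g_e$, and their regions are $\{y>f_e^-\}$ and $\{y>f_e^+\}$.
\item For the halting edges of $m$, use switches between $(m,+)$ and $(m,-)$ with $g$ the identity. Their regions are $\{y>0\}$, $\{y<0\}$, and $\{y>f_e^-\}$, $\{y>f_e^+\}$ for each rule $e$ starting at $m$. A register lies in an odd number of these regions exactly when no rule applies.
\end{itemize}
Install all these switches in the order of $\iota_1,\dots,\iota_M$, in disjoint time intervals away from $t=0$. Let $X$ be the resulting symplectic ten-manifold. The functions $t:X\to\R/\Z$ and $E:X\to\R$ are globally defined. One full turn in $t$, starting at $t=0$, acts on pipes and registers by $T$.

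\begin{lem}
The manifold $X$ is exact, and its tangent bundle is symplectically trivial.
\end{lem}

\begin{proof}
The manifold is glued from segments of pipes and from pieces $\Sigma\times P$, along pairwise disjoint collars. Each collar is the product of $\T^4$ with a contractible set. On a piece $\Sigma\times P$ take the primitive $s\cdot d\theta'$ plus a primitive of the area form of $\Sigma$. On each collar the two primitives agree along the tori, so they differ by an exact form, and they can be patched.

Each piece has a symplectic frame that is invariant under translation of the angles. The transition function on a collar does not depend on the angles, so it is null-homotopic in the connected group $Sp(10,\R)$. Hence the frames can be patched too.
\end{proof}

\subsection{The Hamiltonian}
To obtain compact support we need cut-off functions that are compatible with the switches.

\begin{lem}\label{L:cut}
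There are $\chi_1,\dots,\chi_5\in C_c^\infty(\R^4)$, equal to $1$ near the closures of all the sets $R_e$, such that $\chi_{m'}\circ g_e=\chi_m$ near $N_e$ whenever rule $e$ leads from $m$ to $m'$.
\end{lem}

\begin{proof}
Fix $m$. Consider the closed sets $N_e$ for the rules starting at $m$, and $g_eN_e$ for the rules ending at $m$. No rule occurs twice in this list. Outside a compact set, the set belonging to $e$ is the graph of a function of $x$ comparable to $|x|^{2e}$. So these sets are pairwise disjoint outside some ball, which we take to contain the closures of all $R_e$.

Choose $\chi\in C_c^\infty(\R^4)$, the same for all $m$, such that $\chi$ and all $\chi\circ g_e^{-1}$ equal $1$ near that ball. By a partition of unity there is $\chi_m\in C_c^\infty(\R^4)$ which equals $1$ near the ball, $\chi$ near each outgoing set $N_e$, and $\chi\circ g_e^{-1}$ near each incoming set $g_eN_e$.
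\end{proof}

\begin{proof}[Proof of Theorem \ref{T:flow}]
Fix $\kappa\in C_c^\infty(\R)$ with $\kappa(E)=E$ on $[1,2]$. Outside the time intervals occupied by the groups of switches that represent the involutions, define
\[
K=\kappa(E)\,\chi_m(v)\qquad\text{on the pipe }(m,\epsilon).
\]
Extend $K$ through each group by keeping it constant in the direction of $t$, with $E$ and $s$ fixed. In a halting group both pipes carry the same function, so there is nothing to check. In the group of $(e,\epsilon)$, the functions $\chi_m$ and $\chi_{m'}\circ g_e$ agree near the boundaries of both regions, so the extension is smooth. They also agree on $R_e$, which is the only set on which the two switches together exchange the pipes. So the extension matches the definition of $K$ at the end of the group. We obtain $K\in C_c^\infty(X)$, which is locally a function of $(E,s)$.

Choose a function $\vartheta(t)\geq0$ with integral $1$, supported near $t=0$ and away from the switches. Let $\eta=\epsilon\,\vartheta(t)\,dt$ on the pipes of sign $\epsilon$, and $\eta=0$ on the switches. This is a closed form on $X$.

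Along a trajectory of $X_K$, the quantities $E$ and $s$ are constant in each chart, and $\partial_EK$ is constant throughout. If $\partial_EK=0$, or if the trajectory lies in an invariant set $\{u=0\}\times P$, then $\eta(X_K)$ vanishes along it. Otherwise $t$ is strictly monotone. If such a trajectory is closed, it makes full turns in $t$. It never reaches a switch with its register on $\partial\Omega$, because it would then converge to $\{u=0\}\times P$. So its pipes and registers at $t=0$ run through a finite orbit of $T$ a whole number of times, forwards or backwards. By Lemma~\ref{L:tree} it visits both signs equally often, and the integral of $\eta$ is zero. This proves (i).

Let $W$ be the set of vertices of sign $+$ from which the program never halts. It is a union of components of $\Gamma$, so it is $T$-invariant. It has positive measure by Lemma~\ref{L:prog}, and $\chi_m=1$ near the register of each vertex $(m,+,v)\in W$. Remove from $W$ the orbits that meet the boundary of a region at some switch. They form a null set, as $G$ is countable. Let $U\subset X$ be the union of the trajectories through the points with $t=0$, $E\in(1,2)$, and pipe and register in $W$. These trajectories have $\partial_EK=1$, and they only use pipes of sign $+$. So $U$ is an invariant subset of $\supp K$ on which $\eta(X_K)\geq0$, and $\int_U\eta(X_K)>0$. The ergodic theorem now gives (ii).
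\end{proof}

\section{Proof of Theorem \ref{T:A}}\label{S:A}

The idea is to twist the neighbourhood of an invariant annulus that crosses the ball and misses the origin. Along the annulus the map remains an irrational rotation. Let $D_\varepsilon=\{\zeta\in\C\mid\pi|\zeta|^2\leq\varepsilon\}$.

\begin{lem}\label{L:chart}
For small $\delta,\varepsilon>0$ there is a proper embedding $\Psi:\R\times\R/\Z\times D_\varepsilon\to\C^2$, whose image misses the origin, such that in the coordinates $(s,\theta,\zeta)$:
\begin{enumerate}
\item $\Psi^*\lambda_0-(s\,d\theta+\lambda_0)$ is exact, and $p_1-p_2=s$;
\item $\min(p_1,p_2)=\pi|\zeta|^2$ for $|s|\geq2\delta$, and $p_1+p_2<1/2$ for $|s|\leq2\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a smooth function $\mu(s)\geq\max(0,-s)$, with equality for $|s|\geq\delta$ and with $\mu\leq2\delta$ for $|s|\leq\delta$. For $w=\sqrt{I/\pi}\,e^{2\pi i\vartheta}$ define a map $(s,\theta',w)\mapsto(z_1,z_2)$ by
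\[
p_1=I+\mu+s,\qquad p_2=I+\mu,\qquad\theta_1=\theta'-\mu'(s)\vartheta,\qquad\theta_2=\vartheta-\theta_1 .
\]
This is smooth on $\{\re w>0\}$, where we take $|\vartheta|<1/4$. It is also smooth on $\{|s|>\delta\}$, including at $w=0$. Indeed $z_2=we^{-2\pi i\theta'}$ for $s>\delta$, and $z_1=we^{2\pi i\theta'}$ for $s<-\delta$. On the union of these sets the map is injective and misses the origin. It pulls back $\lambda_0$ to
\[
s\,d\theta_1+p_2\,d\vartheta\ =\ s\,d\theta'+I\,d\vartheta+d\big((\mu-s\mu')\vartheta\big),
\]
and $\mu-s\mu'$ vanishes for $|s|\geq\delta$.

Choose $k:\R\to[0,k_0]$ equal to $k_0>0$ for $|s|\leq\delta$ and to $0$ for $|s|\geq2\delta$. Substitute
\[
w=\zeta+k(s),\qquad\theta'=\theta-k'(s)\im\zeta .
\]
This changes $s\,d\theta'+I\,d\vartheta$ into $s\,d\theta+\lambda_0+d\big((k/2-sk')\im\zeta\big)$. If $\varepsilon<\pi k_0^2$, the substitution takes values in the domain above. The resulting embedding is proper since $|s|\leq p_1+p_2$. It satisfies (2) when $\delta$ and $k_0$ are small.
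\end{proof}

\begin{proof}[Proof of Theorem \ref{T:A}]
Take $\varepsilon,\delta<1/8$. On the product of the image of $\Psi$ with $\C^{n-2}$, put
\[
J=\pi|\zeta|^2,\qquad Q=p_3+\dots+p_n,\qquad u=J+Q .
\]
Given $m\in C_c^\infty(0,\varepsilon)$, let $h(u)=u\int_u^\infty m(v)v^{-2}\,dv$. Then $h$ is smooth, is supported in $[0,\varepsilon)$, and satisfies $h-uh'=m$. Extend $h(u)$ by zero to $\C^n$, fix an irrational $\alpha$, and set
\[
H=\alpha\,(p_1-p_2+Q)+h(u).
\]
At a point of $\partial B$ with $u<\varepsilon$ we have $p_1+p_2>1/2$. Hence $|s|>2\delta$ and $J=\min(p_1,p_2)$ near that point. So near $\partial B$, $H$ is a function of $p_1,\dots,p_n$. It therefore generates an isotopy of $B$, which preserves $\nu$. We do not normalize $H$, since only differences of actions matter.

The set $\{u<\varepsilon\}$ is invariant. In the chart, $H=\alpha s+\alpha Q+h(J+Q)$, so $\dot\theta=-\alpha$ and $\varphi$ has no periodic point in this set. On its complement the flow is linear, with frequencies $\pm\alpha$. So the origin is the only periodic point.

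The action density vanishes on the complement of $\{u<\varepsilon\}$, and in particular $\sigma(0)=0$. On $\{u<\varepsilon\}$ we may compute it with the primitive $s\,d\theta+\lambda_0$ of the chart. The linear terms drop out, and we get $\overline\sigma=h-uh'=m(u)$.

By Lemma~\ref{L:chart}, a point with $u<\varepsilon$ lies in $B$ exactly when $|s|\leq1-2J-Q$. Also $\Vol(B)=1/n!$, and $\nu$ projects to the uniform measure on the simplex $\{\sum p_i=1\}$. Integrating first over the sets $\{J+p_3+\dots+p_n=u\}$ gives
\begin{align*}
\Cal(\varphitilde)&=n!\int2(1-2J-Q)\,m(u)\,dJ\,dp_3\cdots dp_n
=2n\int_0^\varepsilon m(u)\big((n-1)u^{n-2}-nu^{n-1}\big)\,du,\\
\int_{\partial B}\sigma\,d\nu&=2\,(n-1)!\int m(u)\,dJ\,dp_3\cdots dp_n=2(n-1)\int_0^\varepsilon m(u)\,u^{n-2}\,du .
\end{align*}
These two functionals of $m$ are linearly independent, so we can choose $m$ to give them the values $c$ and $a$.
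\end{proof}

\section{Extending $c_-$ and $c_+$, and the proof of Theorem \ref{T:C}}\label{S:ext}

In this section $H$ vanishes on $\partial B$. Write $H=(1-r)G$, and extend $G$ smoothly to $\C^n$. On $\partial B$, the field $X_H$ is $G$ times the Hopf field. Fix a function $\chi$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$, and put
\[
H^\varepsilon=(1-r)\,G\,\chi\Big(\frac{r-1}\varepsilon\Big),\qquad c_\pm(H)=\lim_{\varepsilon\to0}c_\pm(H^\varepsilon).
\]
Outside $B$ we have $H^\varepsilon=O(\varepsilon)$, so the limits exist by Theorem~\ref{T:Vit}(2) and (3).

\begin{lem}\label{L:spec}
Each of $c_-(H)$ and $c_+(H)$ is an integer or the action of an interior fixed point. If $\varphi$ is not the identity, at least one of them is non-zero.
\end{lem}

\begin{proof}
In the collar $\{1<r<1+\varepsilon\}$, the derivative of $H^\varepsilon$ is bounded, and its part tangent to the spheres is $O(\varepsilon)$. So a one-periodic trajectory in the collar has bounded length, and its projection to $\C P^{n-1}$ has length $O(\varepsilon)$. Its action differs by $O(\varepsilon)$ from the integral of the connection form $\lambda_0/r$. Modulo $\Z$, this integral is the area enclosed by the projection, which is $O(\varepsilon^2)$. Hence every fixed point outside $B$ has action within $O(\varepsilon)$ of $\Z$.

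If $c_\pm(H)\notin\Z$, it follows that for small $\varepsilon$ the number $c_\pm(H^\varepsilon)$ is the action of a fixed point in $B$. By compactness, so is $c_\pm(H)$. Fixed points on $\partial B$ have integer action, so this point is interior.

If $\varphi$ is not the identity, it displaces a ball in the interior of $B$. So does the time-one map of each $H^\varepsilon$, and Theorem~\ref{T:Vit}(4) applies.
\end{proof}

The next lemma takes the place of the winding estimate in \cite{BP}. It needs information about only one circle.

\begin{lem}\label{L:dent}
If $|G_t|<1$ on some Hopf circle for all $t$, then $-1<c_-(H)$ and $c_+(H)<1$.
\end{lem}

\begin{proof}
After a unitary change of coordinates the circle is $B\cap\{p_1=1\}$. Choose $\delta,d\in(0,1)$ with $|G|\leq1-\delta$ on $B\cap\{p_1\geq1-d\}$. On this set $1-r\leq d$, so
\[
|H^\varepsilon|\leq(1-\delta)d+O(\varepsilon)\qquad\text{on }\{p_1\geq1-d\}.
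\]
Take $F\geq0$ with compact support in $\{p_1<1-d+\delta d/2\}$, and with $F\geq|H^\varepsilon|$ on $\{p_1\leq1-d\}$. By Theorem~\ref{T:Vit}(3) and (5),
\[
c_+(H^\varepsilon)\ \leq\ c_+(F)+(1-\delta)d+O(\varepsilon)\ \leq\ 1-\delta d/2+O(\varepsilon).
\]
The same estimate holds for $\overline{H^\varepsilon}$, which gives the bound on $c_-$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:C}]
Composing with the loop generated by $-j(1-r)$ leaves $\varphi$ unchanged, and subtracts $j$ from $\sigma$ and from $\rho$. So assume $j=0$, and that $\gamma=B\cap\{p_1=1\}$. Let $g_t:\R\to\R$ be the lift of $\varphi_t|_\gamma$ that starts at the identity. Since $|\rho(\gamma)|<1$, the displacement $\tau=g_1-\mathrm{id}$ satisfies $|\tau|<1$.

We change the isotopy so that it restricts to $l_t=\mathrm{id}+t\tau$ on $\gamma$. For $u\in[0,1]$, consider the circle diffeomorphisms $\big((1-u)g_t+ul_t\big)\circ g_t^{-1}$. Let $v_{u,t}$ be the vector field that generates them in the variable $u$. It vanishes for $t=0$ and $t=1$. Choose $\kappa$ with $\kappa=0$ near $0$ and $\kappa(1)=1$. Let $\psi_t$ be the time-one map, in the variable $u$, of the Hamiltonian $(1-r)\kappa(p_1)v_{u,t}(\theta_1)$. Then $\psi_t$ preserves each Hopf circle, $\psi_0=\psi_1=\mathrm{id}$, and $\psi_t\varphi_t$ restricts to $l_t$ on $\gamma$.

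The isotopy $\psi_t\varphi_t$ has the same time-one map as $\varphitilde$. It also has the same action function, because both action functions have the same differential and equal $\tau$ on $\gamma$. Its speed along $\gamma$ lies in $(-1,1)$. So we may assume that $H$ satisfies the hypothesis of Lemma~\ref{L:dent}.

If $\varphi$ is the identity, then $\sigma$ is a constant integer equal to $\tau$. Hence $\sigma=0$, and any interior point will do. Otherwise, by Lemmas~\ref{L:spec} and~\ref{L:dent}, one of $c_\pm(H)$ lies in $(-1,1)\setminus\{0\}$, and it is the action of an interior fixed point.
\end{proof}

\section{Proof of Theorem \ref{T:D}}\label{S:D}

For $H\in C_c^\infty(\C^n)$, let $A(H)\geq0$ be the supremum of the mean actions of its closed trajectories.

\begin{lem}\label{L:pack}
Under the hypothesis of Theorem~\ref{T:D}, every bounded open set $D\subset\C^n$ and every $H\in C_c^\infty(D)$ satisfy
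\[
(n+1)\int_DH\ \leq\ A(H)\,\Vol(D).
\]
\end{lem}

\begin{proof}
Since $A(H)\geq0$, we may shrink $D$ to the interior of a finite union of cubes. Fill the interior of $B$, up to arbitrarily small volume, with finitely many disjoint sets of the form $z_i+R_iD$. Put the Hamiltonian $H((z-z_i)/R_i)$ on the $i$-th set. The resulting isotopy has $\sup\specm\leq A(H)$. By \eqref{E:cal}, its Calabi invariant is arbitrarily close to $(n+1)\int_DH/\Vol(D)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:D}]
Let $h_\varepsilon(\varrho)$ be a smoothing of $\max(0,\min(1-\varrho,1-\varepsilon))$ that is constant near $0$, concave near $\varepsilon$, convex near $1$, and supported in $[0,1+\varepsilon)$. Then $h_\varepsilon-\varrho h_\varepsilon'\leq1$.

(i) Let $Y$ bound the star-shaped domain $D_0$, and let $\lambda=\lambda_0|_Y$. Suppose that the strong closing property fails for $f$. Choose a $C^1$-small function $\tau(\varrho)\geq0$, supported in $(1/3,2/3)$ and not identically zero. We can identify $\C^n\setminus\{0\}$ with $(0,\infty)\times Y$ so that
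\[
\lambda_0=\varrho\,\big(1+\tau(\varrho)f\big)\lambda .
\]
Let $H=h_\varepsilon(\varrho)$. A non-constant closed trajectory is a Reeb orbit of $(1+\tau(\varrho)f)\lambda$, so it misses $\supp f$. Every closed trajectory therefore has action density $h_\varepsilon-\varrho h_\varepsilon'$, and $A(H)\leq1$. On the other hand $\Vol\{\varrho\leq v\}\geq v^n\Vol(D_0)$, with strict inequality where $\tau(v)>0$. Thus
\[
\lim_{\varepsilon\to0}\int H=\int_0^1\Vol\{\varrho\leq v\}\,dv>\frac{\Vol(D_0)}{n+1}.
\]
For small $\varepsilon$ this contradicts Lemma~\ref{L:pack} with $D=\{\varrho<1+\varepsilon\}$.

(ii) Suppose that $(Y,\lambda)$ has no closed Reeb orbit. Apply Lemma~\ref{L:emb} to the symplectization $(0,\infty)\times Y$ and to $X_0=(1,2)\times Y$, and let $D$ be the image of the embedding. Let $k:X_0\to[0,1]$ be a compactly supported function of the first coordinate, equal to $1$ outside a set of small volume. Put
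\[
H=k\,h_\varepsilon(\varrho),\qquad\varrho=(1+\varepsilon)\,\pi|w|^2/\delta .
\]
On a closed trajectory either $h_\varepsilon=0$ or $dk=0$. So its mean action is $k(h_\varepsilon-\varrho h'_\varepsilon)\leq1$. The average of $H$ over $D$ can be made arbitrarily close to the average of $1-r$ over the ball in $\C^{n-d}$, which is $1/(n-d+1)$. Since $(n+1)/(n-d+1)>1$, this again contradicts Lemma~\ref{L:pack}.
\end{proof}

\end{document}
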